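\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsfonts,amsmath,amssymb,lmodern,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theointro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sq}{\sigma_{q}}
\newcommand{\sip}{\sigma_{p}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Kf}{\widehat{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
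\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Bo}{\hat{\mathcal{B}}}
\newcommand{\Sum}{S_{q}^{[\lambda]}}
\newcommand{\Add}{\mathscr{A}^{[\lambda]}}

\begin{document}
\sloppy
\title[Summation for nonlinear $q$-difference equations.]{Summing the formal solutions of linear and nonlinear $q$-difference equations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every formal power series solution of an analytic $q$-difference equation, linear or not, is a convergent function of finitely many solutions of linear $q$-difference equations, and that it can be summed by means of $q$-Borel and $q$-Laplace transformations. The singularities of the sum lie along a single $q$-spiral. The summation does not depend on the equation, and it commutes with the dilatation, the field operations and analytic substitutions. For linear equations with arbitrary slopes the sum is meromorphic, and we bound the order of its poles. We also prove, for solutions of linear equations, the conjecture of Dreyfus and Zhang that the summation of Marotte and Zhang is multiplicative.
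\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Borel-Laplace multisummation turns the divergent solutions of an analytic differential equation into actual solutions. It has two important features. It is a morphism of differential algebras, and it applies to nonlinear equations, by a theorem of \'Ecalle and Braaksma \cite{Br}. The aim of this paper is to obtain both features for $q$-difference equations.

For linear $q$-difference equations, Marotte and Zhang \cite{MZ} constructed sums that live on the Riemann surface of the logarithm. Single-valued sums were obtained in \cite{Z02,Z06,S2,RSZ} when the slopes are integers. Dreyfus \cite{D} treated arbitrary slopes, for equations with rational coefficients, by composing $q$-Borel and $q$-Laplace transformations whose orders depend on the equation. The number of poles was lowered in \cite{DE} for systems with two slopes. The local classification and the Galois theory were extended to arbitrary slopes in \cite{S3}, which leaves summation aside. For nonlinear equations, we only know of growth estimates \cite{Z98} and of studies of particular cases, see \cite{Me,Z06,JO}.
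\begin{center}
$\ast\ast\ast$
\end{center}
We fix $q\in\C$ with $|q|>1$ and write $\sq y(z):=y(qz)$. Two examples show the difficulties. First, let $\hat h$ be the divergent solution of $z\sq y+y=z$. Its sum in \cite{D} has simple poles, so the square of this sum has double poles. But the sum of $\hat h^{2}$ in \cite{D} has only simple poles, and that summation is therefore not multiplicative. Second, for $q>1$ the equation
\begin{equation}\label{eqex}
y=z+z\sq y+y^{2}
\end{equation}
has a divergent solution to which no solution meromorphic on a punctured disc is asymptotic, see Example~\ref{exsing}. In the nonlinear case, singularities worse than poles must thus be allowed.

Here is our main result. Precise statements are given in Theorems \ref{theolin}, \ref{theostr} and \ref{theomain}.

\begin{theointro}
Let $\hat y\in\C[[z]]$ satisfy $G(z,\hat y,\sq\hat y,\dots,\sq^{m}\hat y)=0$, where $G$ is any nonzero germ of analytic function at $(0,\hat y(0),\dots,\hat y(0))$. There exist a convergent series $\Phi$, and solutions $\hat f_{1},\dots,\hat f_{e}\in z\C[[z]]$ of linear $q$-difference equations with convergent coefficients, such that $\hat y=\Phi(z,\hat f_{1},\dots,\hat f_{e})$. For $\la$ outside a finite subset of $\C^{*}/q^{\Z}$, the $\hat f_{i}$ have meromorphic sums $\Sum(\hat f_{i})$, built from finitely many $q$-Borel and $q$-Laplace transformations, and
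$$\Sum(\hat y):=\Phi\Big(z,\Sum(\hat f_{1}),\dots,\Sum(\hat f_{e})\Big)$$
has the following properties.
\begin{enumerate}
\item It solves the same equation as $\hat y$ and is $q$-Gevrey asymptotic to $\hat y$. Near $0$, it is analytic outside discs of radii $O(\exp(-cn^{2}))$, $c>0$, centered at the points $-\la q^{-n}$. If the equation gives $\sq^{m}y$ as a rational function of the other arguments, it is meromorphic on $\C^{*}\setminus(-\la q^{\Z})$.
\item Up to finitely many values of $\la$, it depends only on $\hat y$, and $\Sum$ commutes with $\sq$, sums, products, quotients and substitution into convergent series.
\item Assume that the equation is linear, with positive slopes $\mu_{1}<\dots<\mu_{r}$, and put $\mu_{0}:=0$. Then $\Sum(\hat y)$ is meromorphic on a punctured disc, and on $\C^{*}$ if the coefficients are rational. Near $0$, its poles lie on $-\la q^{\Z}$ and have order at most $\sum_{i}\lceil\mu_{i}-\mu_{i-1}\rceil$.
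\end{enumerate}
\end{theointro}

In $\S\ref{sec1}$ we treat linear equations. We first build an additive summation with poles of order at most $\lceil\mu_{r}\rceil$, which is optimal. For integral slopes, the idea of lowering the slopes with Theta functions comes from \cite{Z06,S2,RSZ}. We then make this summation multiplicative by a polynomial correction. The correction is a barycenter in a unipotent group, in the sense of Buser and Karcher \cite{BK}, see also \cite{Y}.

In $\S\ref{sec2}$ we reduce nonlinear equations to linear ones. The passage to tails of series used there goes back to \cite{Mal,Z98}. The reduction is a counterpart of the polynomial normal forms for contractions of Guysinsky and Katok \cite{GK}. For $e=1$ it is close to normal forms of Favre \cite{F} and Ruggiero \cite{Ru}.

In $\S\ref{sec3}$ we discuss the singularities of the sums, and we turn to the conjecture of Dreyfus and Zhang \cite{DZ} that the summation of \cite{MZ} is a ring morphism. They proved the product formula for two series whose only slope is $1$. We prove it for all solutions of linear equations. We do not treat summable series that satisfy no such equation.

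\section{A multiplicative summation for linear $q$-difference equations.}\label{sec1}

In $\S\ref{sec11}$ we collect the facts we need about slopes. In $\S\ref{sec12}$ we iterate the $q$-Borel and $q$-Laplace transformations, and in $\S\ref{sec13}$ we construct $\Sum$. The words \emph{for almost all $\la$} mean: for $\la$ outside a finite subset of $\C^{*}/q^{\Z}$.

\subsection{Modules and slopes.}\label{sec11}

Put $K:=\C(\{z\})$ and $\Kf:=\C((z))$. A \emph{module} is a finite-dimensional vector space over $K$ (or over $\Kf$, when specified) with a bijective semilinear action of $\sq$. A \emph{morphism} is a linear map commuting with $\sq$. For $d\in\N^{*}$ we always write $p:=q^{d}$, and we speak of $p$-modules when $\sip$ replaces $\sq$. We use the following facts, see \cite{S1} and \cite[Chapters 2 and 3]{RSZ}.

\begin{itemize}
\item[(S1)] A module $V$ has a canonical increasing filtration by submodules $V_{\le\mu}$, $\mu\in\Q$, whose graded piece $\gr_{\mu}V$ is pure of slope $\mu$. Morphisms are strict for this filtration, which is compatible with tensor products and duals. The slopes of a cyclic module are those of the Newton polygon of its operator, and $z^{\mu}\sq-1$ has slope $\mu$.
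\item[(S2)] There is a unique filtered isomorphism of modules $\hat s_{V}:\Kf\otimes\gr V\to\Kf\otimes V$ inducing the identity on the graded pieces. It is compatible with morphisms and tensor products.
\item[(S3)] Viewing $V$ as a $p$-module multiplies its slopes by $d$. A pure $p$-module of integral slope $\nu$, over $K$ or $\Kf$, has a basis $\mathbf e$ with $\sip^{-1}\mathbf e=z^{\nu}C\mathbf e$ and $C$ constant. The eigenvalues of $C$ modulo $p^{\Z}$ are its \emph{exponents}. They include the exponents of its subquotients.
\end{itemize}
Since any two $\C\{z\}$-lattices are commensurable, these facts imply:
\begin{itemize}
\item[(S4)] Let $\Lambda$ be a lattice in a $p$-module. If $z^{s}\sip\Lambda\subset\Lambda$, all slopes are $\le s$. If $\sip^{-1}\Lambda\subset z^{s}\Lambda$, all slopes are $\ge s$.
\end{itemize}

Let $\HH$ be the union of the modules contained in $\Kf$. It is the $K$-algebra of formal solutions of linear $q$-difference equations over $K$. Let $\HH_{\le\mu}$ be the union of the modules $V\subset\Kf$ with slopes $\le\mu$. Then $\HH_{\le\mu}\HH_{\le\mu'}\subset\HH_{\le\mu+\mu'}$. Replacing $q$ by $p$ only multiplies the indices by $d$, because a $p$-module $V\subset\Kf$ lies in the module $\sum_{j<d}\sq^{j}V$. The \emph{slopes of $\hat h\in\HH$} are the positive slopes of the module generated by $1$ and $\hat h$. They occur among the slopes of every linear equation satisfied by $\hat h$.

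For $\hat u\in\Kf$ and $N\in\N$, let $\hat u_{\le N}$ be the sum of the terms of degree $\le N$. We call $\hat u^{(N)}:=z^{-N}(\hat u-\hat u_{\le N})\in z\C[[z]]$ a \emph{tail} of $\hat u$. Tails of vectors are taken entry by entry.

\begin{lem}\label{lembasis}
Let $V$ be a $p$-module with $K\subset V\subset\Kf$.
\begin{enumerate}
\item We have $V_{\le0}=K$, so the slopes of $V/K$ are positive.
\item Assume that the slopes of $V/K$ are integers $\ge\nu\ge1$. There is a column $\hat w$, with entries in $z\C[[z]]$ that form with $1$ a basis of $V$, such that
\begin{equation}\label{eqw}
\sip^{-1}\hat w=z^{\nu}B(z)\hat w+b(z).
\end{equation}
Here $B,b$ are analytic at $0$, $b(0)=0$, and the nonzero eigenvalues of $B(0)$ are exponents of $\gr_{\nu}V$. Every tail of $\hat w$ has the same properties.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply (S3) to the submodule of smallest slope, after replacing $p$ by a power. If a nonzero vector of Laurent series satisfies $\sip^{-1}\mathbf e=z^{k}C\mathbf e$, then $k=0$ by comparison of valuations, and $\mathbf e$ has finitely many nonzero coefficients. So this submodule has slope $0$ and lies in $K$.

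(2) Choose a basis of $V/K$ adapted to the filtration, with diagonal blocks as in (S3). Multiplying the $j$-th block of vectors by $z^{jN}$, with $N$ large, makes the off-diagonal blocks $O(z^{\nu+1})$. Any tail of a lift of this basis satisfies \eqref{eqw} with $b$ over $K$, and the equation itself shows that $b=O(z)$.
\end{proof}

\subsection{Iteration of the $q$-Borel and $q$-Laplace transformations.}\label{sec12}

Let $\Theta_{p}(z):=\sum_{n\in\Z}p^{-n(n+1)/2}z^{n}$ and $\theta_{\la}(z):=\Theta_{p}(z/\la)$. The zeros of $\theta_{\la}$ are simple and form the spiral $-\la p^{\Z}$. We have $\sip^{-1}\theta_{\la}=p\la z^{-1}\theta_{\la}$, so $K\theta_{\la}$ has slope $-1$ and exponent $\la$. We only use the transformations of order $1/d$ of \cite{Z02,D,DE}:
$$\Bo:\sum a_{n}z^{n}\longmapsto\sum a_{n}p^{-n(n-1)/2}\zeta^{n},\qquad
\mathcal L^{[\la]}:\phi\longmapsto\sum_{n\in\Z}\frac{\phi(p^{n}\la)}{\Theta_{p}(p^{n+1}\la/z)}.$$
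The functional equation of $\Theta_{p}$ gives
\begin{equation}\label{eqL}
\theta_{\la}\,\mathcal L^{[\la]}(\phi)=\sum_{n\in\Z}\phi(p^{n}\la)\,p^{-n(n+1)/2}(z/\la)^{n}.
\end{equation}
We will read the right-hand side as a two-sided series, whose positive part may diverge.

Let $\OO_{*}$ be the ring of germs of analytic functions on punctured discs at $0$. Let $\mathcal W:=\OO_{*}+\C[[z]]$ be the space of series $\sum_{n\in\Z}f_{n}z^{n}$ whose negative part converges on $\C^{*}$. It is a $K$-vector space, the coefficient of $z^{n}$ in $af$ being the absolutely convergent sum $\sum_{j}a_{j}f_{n-j}$. Moreover $\mathcal W/\OO_{*}=\Kf/K$.

\begin{defi}
Let $\mathcal W_{\la}$ be the set of sums $g+\hat f$, with $g\in\OO_{*}$ and $\hat f\in\C[[z]]$, such that $\phi:=\Bo\hat f$ converges and extends meromorphically to $\C$ without poles on $\la p^{\Z}$. We put
$$\TT_{\la}(g+\hat f):=\theta_{\la}g+\theta_{\la}\,\mathcal L^{[\la]}\circ\Bo(\hat f)\in\mathcal W,$$
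the last term being the series \eqref{eqL}.
\end{defi}

\begin{lem}\label{lemT}
\begin{enumerate}
\item The map $\TT_{\la}$ is well defined and $K$-linear on $\mathcal W_{\la}$, and $\sip\TT_{\la}=(z/\la)\TT_{\la}\sip$.
\item Let $U\subset\mathcal W$ be a $p$-module whose image $\overline U$ in $\Kf/K$ has integral slopes. If $c\la\notin p^{\Z}$ for every exponent $c$ of $\gr_{1}\overline U$, then $U\subset\mathcal W_{\la}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $a=\sum a_{j}z^{j}\in\C\{z\}$ we have
\begin{equation}\label{eqprod}
\Bo(a\hat f)(\zeta)=\sum_{j\ge0}a_{j}\,p^{-j(j-1)/2}\zeta^{j}\phi(\zeta/p^{j}).
\end{equation}
On a compact set, this series converges uniformly once finitely many terms are removed. Inserting it in \eqref{eqL} and comparing coefficients, we find that $\theta_{\la}\mathcal L^{[\la]}\circ\Bo$ is $\C\{z\}$-linear. It sends $1$ to $\theta_{\la}$, hence $a$ to $\theta_{\la}a$. So $\TT_{\la}$ does not depend on the decomposition $g+\hat f$. If $\hat f(0)=0$, then $\Bo(\hat f/z)=\phi(p\zeta)/(p\zeta)$, so $\mathcal W_{\la}$ is a $K$-vector space and $\TT_{\la}$ is $K$-linear. The last identity follows from $\Bo\sip=\sip\Bo$ by shifting $n$ in \eqref{eqL}.

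(2) Apply Lemma \ref{lembasis}, with $\nu=1$, to the preimage of $\overline U$ in $\Kf$. It suffices to treat the entries of $\hat w$. Write $B=\sum B_{j}z^{j}$. By \eqref{eqw} and \eqref{eqprod}, $\phi:=\Bo\hat w$ is the unique formal solution of
$$\phi(\zeta)=\sum_{j\ge0}B_{j}\,p^{-j(j+1)/2}(p\zeta)^{j+1}\phi(\zeta/p^{j})+(\Bo b)(p\zeta).$$
The right-hand side is a contraction on the bounded analytic functions on a small disc, so $\phi$ converges. The equation expresses $(I-p\zeta B_{0})\phi(\zeta)$ in terms of the entire function $\Bo b$ and the $\phi(\zeta/p^{j})$, $j\ge1$. Hence $\phi$ extends meromorphically to $\C$. Its poles lie on the spirals $c^{-1}p^{\Z}$, where $c$ is a nonzero eigenvalue of $B_{0}$.
\end{proof}

\begin{propo}\label{propoiter}
Let $V$ be a $p$-module with $V_{\le0}=K$ and integral slopes $\le N$. Let $\la_{1},\dots,\la_{N}\in\C^{*}$ be such that $c\la_{1}\cdots\la_{i}\notin p^{\Z}$ for all $i\ge1$ and all exponents $c$ of $\gr_{i}V$. There is at most one morphism $T$, from $V$ to the germs of meromorphic functions on punctured discs, such that $T(1)=1$ and
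$$\theta_{\la_{1}}\cdots\theta_{\la_{i}}\,T(V_{\le i})\subset\OO_{*}\qquad(1\le i\le N).$$
If $V\subset\Kf$, it exists and is given by
\begin{equation}\label{eqT}
T=\frac{1}{\theta_{\la_{1}}\cdots\theta_{\la_{N}}}\;\TT_{\la_{N}}\circ\dots\circ\TT_{\la_{1}}.
\end{equation}
\end{propo}

\begin{proof}
Let $\Delta$ be the difference of two such morphisms, and suppose that it vanishes on $V_{\le i-1}$. For a basis $\mathbf e$ of $\gr_{i}V$ as in (S3), the vector $X:=\theta_{\la_{1}}\cdots\theta_{\la_{i}}\Delta(\mathbf e)$ has entries in $\OO_{*}$ and satisfies $\sip^{-1}X=p^{i}\la_{1}\cdots\la_{i}CX$. By the assumption on the $\la_{j}$, all its Laurent coefficients vanish. Uniqueness follows by induction.

Now let $V\subset\Kf$ and suppose that $U_{i}:=\TT_{\la_{i}}\circ\dots\circ\TT_{\la_{1}}(V)$ is defined. By Lemma \ref{lemT}(1), $\overline U_{i}$ is a quotient of $V\otimes K\theta_{\la_{1}}\cdots\theta_{\la_{i}}$. Its slopes are therefore integers, and its exponents of slope $1$ are of the form $c\la_{1}\cdots\la_{i}$ with $c$ an exponent of $\gr_{i+1}V$. By Lemma \ref{lemT}(2), $U_{i+1}$ is defined.

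The slopes of $\overline U_{i}$ are positive by Lemma \ref{lembasis}(1), while those of $V_{\le i}\otimes K\theta_{\la_{1}}\cdots\theta_{\la_{i}}$ are $\le0$. Hence $\TT_{\la_{i}}\circ\dots\circ\TT_{\la_{1}}$ maps $V_{\le i}$ into $\OO_{*}$. On $\OO_{*}$, each further $\TT_{\la_{j}}$ is the multiplication by $\theta_{\la_{j}}$. So \eqref{eqT} has the required properties.
\end{proof}

\subsection{Main result in the linear case.}\label{sec13}

Let $\MM_{\la}:=\OO_{*}[1/\Theta_{q}(z/\la)]$ be the ring of meromorphic germs with poles of bounded order on $-\la q^{\Z}$. We are going to construct a summation with the following properties.

\begin{theo}\label{theolin}
Let $V$ be a module with $K\subset V\subset\Kf$ and slopes $0=\mu_{0}<\mu_{1}<\dots<\mu_{r}$. For almost all $\la$, there is a morphism $\Sum:V\to\MM_{\la}$, with $\Sum(1)=1$, whose values have poles of order at most $\sum_{i=1}^{r}\lceil\mu_{i}-\mu_{i-1}\rceil$. These morphisms are compatible with inclusions and products: given $V$ and $V'$, for almost all $\la$ they agree on $V\cap V'$ and satisfy
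$$\Sum(\hat f\hat g)=\Sum(\hat f)\,\Sum(\hat g)\qquad(\hat f\in V,\ \hat g\in V').$$
\end{theo}

In particular $\Sum(\hat h)$ satisfies every linear equation over $K$ that $\hat h$ satisfies. If one of them has rational coefficients, it continues $\Sum(\hat h)$ meromorphically to $\C^{*}$.

The map \eqref{eqT} commutes only with $\sip$ and depends on $d$. We first remove these two defects. For $d=m!$, define a list $k_{1},\dots,k_{d}$ of representatives of $\Z/d\Z$ by induction on $m$. For $m=1$ the list is $0$. To pass from $m$ to $m+1$, replace each entry $k$ by $k,k+d,\dots,k+md$. Extend the list by $k_{i+d}:=k_{i}$, and put $\la_{i}:=\la q^{k_{i}}$. When $d\mu\in\N$, let $D_{\mu}(\la)$ be the divisor of zeros of $\theta_{\la_{1}}\cdots\theta_{\la_{d\mu}}$. By construction it does not depend on $m$. It is supported on $-\la q^{\Z}$, with multiplicities at most $\lceil\mu\rceil$.

Given $V$ as in the theorem, take the least $d=m!$ such that all the $d\mu_{i}$ are integers. Let $\Sigma(V)\subset\C^{*}/q^{\Z}$ be the finite set of those $\la$ such that $c\la^{d\mu_{i}}\in q^{\Z}$ for some $i\ge1$ and some exponent $c$ of the $p$-module $\gr_{\mu_{i}}V$. For $\la\notin\Sigma(V)$, let $T_{\la}$ be the map \eqref{eqT} for the above $\la_{i}$, and put
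$$\Add:=\frac1d\sum_{j=0}^{d-1}T_{\la q^{j}}.$$

\begin{propo}\label{propoadd}
The map $\Add:V\to\MM_{\la}$ is a morphism, $\Add(1)=1$, and the poles of $\Add(V_{\le\mu})$ have order at most $\lceil\mu\rceil$. If $V\subset V'$, the two maps agree on $V$ for almost all $\la$.
\end{propo}

\begin{proof}
By Proposition \ref{propoiter}, $T_{\la}$ is the only morphism of $p$-modules that fixes $1$ and for which the poles of $T_{\la}(V_{\le\mu})$ are bounded by $D_{\mu}(\la)$ for every slope $\mu$. Hence $T_{\la p}=T_{\la}$ and $\sq T_{\la}\sq^{-1}=T_{\la/q}$. So the average commutes with $\sq$ and depends only on the class of $\la$.

If $V\subset V'$, then $d$ divides the integer $d'$ attached to $V'$. Both maps $T_{\la}$ satisfy on $V$ the characterization relative to $d'$, so they agree. Since $T_{\la q^{j}}$ has period $d$ in $j$ on $V$, the averages agree.
\end{proof}

\begin{rem}
Let $n$ be the numerator of $\mu_{r}$. Taking instead $\la_{i}:=\la q^{k_{i}+t/n}$ for $td<i\le(t+1)d$, we get an additive summation with simple poles on $-\la q^{\Z/n}$, as in \cite[Theorem 1.10]{D}. It uses only $\lceil\mu_{r}\rceil$ of the $n$ $q$-spirals that make up this set.
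\end{rem}

\begin{proof}[Proof of Theorem \ref{theolin}]
Each step below involves finitely many elements of $\HH$. We place them in one module $W\subset\Kf$ containing $K$, and discard $\Sigma(W)$ without further mention.

\emph{Step 1: a meromorphic splitting.} Let $V$ be any module. For a $K$-algebra $R$, a \emph{splitting over $R$} is a filtered $R$-linear isomorphism $R\otimes\gr V\to R\otimes V$ inducing the identity on the graded pieces. In a basis adapted to the filtration, it is a unipotent block triangular matrix.

Let $\hat F=(\hat F_{\mu\nu})_{\mu\le\nu}$ be the matrix of $\hat s_{V}$. The entries of $\hat F_{\mu\nu}$ are values of the morphism
$$(V^{*})_{\le-\mu}\otimes\gr_{\nu}V\longrightarrow\Kf,\qquad \xi\otimes x\longmapsto\xi(\hat s_{V}x),$$
so they belong to $\HH_{\le\nu-\mu}$. If $s$ is a splitting over $\MM_{\la}$, then $s^{-1}\hat s_{V}$ is a unipotent matrix over the commutative ring $\MM_{\la}\otimes_{K}\HH$. We claim that exactly one such splitting $s=s_{V}$ satisfies
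\begin{equation}\label{eqbar}
\big(\mathrm{id}\otimes\Add\big)\log\big(s^{-1}\hat s_{V}\big)=0 ,
\end{equation}
where $\mathrm{id}\otimes\Add$ sends $f\otimes\hat h$ to $f\Add(\hat h)$.

Let $F$ be the matrix of $s$. The block $(\mu,\nu)$ of $\log(F^{-1}\hat F)$ is $\hat F_{\mu\nu}-F_{\mu\nu}$ plus a $\Q$-linear combination of products $X_{1}\cdots X_{k}$. In these products $k\ge2$, $\mu=\nu_{0}<\dots<\nu_{k}=\nu$, and $X_{i}$ is $F_{\nu_{i-1}\nu_{i}}$ or $\hat F_{\nu_{i-1}\nu_{i}}$. So \eqref{eqbar} determines $F_{\mu\nu}$ by induction on $\nu-\mu$, which proves the claim.

Let $\ell(\mu,\nu)$ be the sum of the numbers $\lceil\nu'-\mu'\rceil$ over consecutive slopes $\mu'<\nu'$ of $V$ in $[\mu,\nu]$. It is an integer $\ge\nu-\mu$, and it is additive along chains. By Proposition \ref{propoadd} and the same induction, the block $(\mu,\nu)$ of $F$, and hence of $F^{-1}$, has poles of order at most $\ell(\mu,\nu)$.

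\emph{Step 2: compatibilities.} Since $\hat s_{V}$ and $\Add$ commute with $\sq$, the splitting $\sq s_{V}\sq^{-1}$ satisfies \eqref{eqbar}. So $s_{V}$ commutes with $\sq$. Uniqueness shows in the same way that $s_{V}$ is compatible with isomorphisms and direct sums. If $u:V\to V'$ is a morphism, we apply this to the automorphism $(x,x')\mapsto(x,x'+ux)$ of $V\oplus V'$ and get $u\circ s_{V}=s_{V'}\circ\gr u$. Finally, by (S2) and the identity $\log(g\otimes g')=\log g\otimes1+1\otimes\log g'$, the splitting $s_{V}\otimes s_{V'}$ satisfies \eqref{eqbar} for $V\otimes V'$. Hence $s_{V\otimes V'}=s_{V}\otimes s_{V'}$.

\emph{Step 3: the sum.} For $K\subset V\subset\Kf$, let $\pi$ be the projection of $\gr V$ onto $\gr_{0}V=K$, and put
$$\Sum:=\pi\circ s_{V}^{-1}:V\longrightarrow\MM_{\la}.$$
This is a morphism that fixes $1$, and its values have poles of order at most $\ell(0,\mu_{r})$. Step~2, applied to inclusions, shows that it does not depend on $V$. Applied to the multiplication map $V\otimes V'\to VV'$, it gives the product formula, because $\gr_{0}(V\otimes V')=K\otimes K$.
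\end{proof}

\begin{ex}
With three diagonal blocks, numbered $0,1,2$, equation \eqref{eqbar} gives $F_{01}=\Add(\hat F_{01})$, $F_{12}=\Add(\hat F_{12})$ and
$$F_{02}=\Add(\hat F_{02})-\tfrac12\Big(\Add(\hat F_{01}\hat F_{12})-F_{01}F_{12}\Big).$$
In general, $\Sum(\hat h)$ is a polynomial over $K$ in finitely many additive sums.
\end{ex}

\begin{rem}\label{remint}
The map $\pi\circ\hat s_{V}^{-1}$ is the inclusion $V\subset\Kf$, since there is no nonzero morphism from a pure module of positive slope to $\Kf$. Hence $\Sum=\Add$ when $r=1$, because \eqref{eqbar} is then linear.

The same equality holds for integral slopes. In that case $d=1$, and uniqueness in Proposition \ref{propoiter}, applied to $V\otimes V'$, shows that $\Add$ is already multiplicative. Thus $F=\Add(\hat F)$, and $F_{\mu\nu}$ has poles of order at most $\nu-\mu$ on $-\la q^{\Z}$. This property characterizes the meromorphic gauge transformation of \cite{S2,RSZ} attached to this spiral. So \eqref{eqT} computes it for any number of slopes. Compare \cite[Theorem 2.5]{D}, which deals with two slopes.
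\end{rem}

\section{Solutions of nonlinear $q$-difference equations.}\label{sec2}

In $\S\ref{sec21}$ we express the formal solutions of analytic equations as convergent functions of elements of $\HH$. In $\S\ref{sec22}$ we use this to extend $\Sum$.

\subsection{Reduction to linear equations.}\label{sec21}

For $\hat u\in\Kf^{n}$, let $K\langle\hat u\rangle$ be the set of series
$$z^{-k}\Phi\big(z,\hat u^{(N)}\big),\qquad k,N\in\N,\quad\Phi\in\C\{z,X_{1},\dots,X_{n}\}.$$
Since $\hat u^{(N)}=z(c+\hat u^{(N+1)})$ with $c$ constant, $N$ can always be increased. We say that $\hat u$ is \emph{independent} if, for every $N$, the relation $\Phi(z,\hat u^{(N)})=0$ implies $\Phi=0$. We often use Taylor's formula in the following form, where $a\in(z\C\{z\})^{n}$, $N\ge1$ and $R$ is convergent:
\begin{equation}\label{eqtay}
\Phi(z,a+z^{N}X)=\Phi(z,a)+z^{N}\partial_{X}\Phi(z,a)X+z^{2N}R(z,X).
\end{equation}

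\begin{lem}\label{lemhull}
\begin{enumerate}
\item Every element of $K\langle\hat u\rangle\cap z\C[[z]]$ equals $\Psi(z,\hat u^{(N)})$, with $\Psi$ convergent and $\Psi(0)=0$, for all large $N$. Hence $K\langle\hat u\rangle$ is the smallest field that contains $K$ and $\hat u$ and is stable under substitution into convergent series.
\item If $\hat u$ is independent and $(\hat u,\hat v)\in\Kf^{n+1}$ is not, then $\hat v\in K\langle\hat u\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Replacing $\hat u$ by a tail, we write the element as $z^{-k}\Phi(z,\hat u)$. For $N>k$, formula \eqref{eqtay} with $a=\hat u_{\le N}$ puts it in the form $b(z)+z\Psi_{1}(z,\hat u^{(N)})$ with $b\in K$, and necessarily $b=O(z)$. Stability under substitution follows. It includes the inversion of $1+\hat v$ for $\hat v=O(z)$, so we have a field.

(2) After passing to tails, $\Phi(z,\hat u,\hat v)=0$ with $\Phi\ne0$. As $\hat u$ is independent, $\Phi(z,\hat u,Y)$ is a nonzero element of $\C[[z,Y]]$. Replacing $\Phi$ by one of its derivatives in $Y$, we may assume that $\partial_{Y}\Phi(z,\hat u,\hat v)$ has finite valuation $k$. For $N>k$,
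$$\Phi\big(z,\hat u_{\le2N}+z^{2N}X,\hat v_{\le N}+z^{N}Y\big)=b(z)+z^{N+k}\big(\gamma Y+zR(z,X,Y)\big),\qquad\gamma\in\C^{*}.$$
This vanishes at $(X,Y)=(\hat u^{(2N)},\hat v^{(N)})$, so $b=O(z^{N+k+1})$. Dividing by $z^{N+k}$ and applying the implicit function theorem, we get $\hat v^{(N)}$ as a convergent function of $(z,\hat u^{(2N)})$.
\end{proof}

\begin{defi}
A \emph{field of finite type} is a field $L=K\langle\hat u\rangle$ such that $\sq L=L$.
\end{defi}

Any two fields of finite type lie in a third one, and every element of $\HH$ lies in such a field. So does the series $\hat y$ of the introduction. Indeed, let $e$ be minimal such that $(\hat y,\sq\hat y,\dots,\sq^{e}\hat y)$ is not independent, and put $L:=K\langle\hat y,\dots,\sq^{e-1}\hat y\rangle$. Independence is preserved by $\sq$. So Lemma \ref{lemhull}(2) gives $\sq^{e}\hat y\in L$ and $\hat y\in\sq L$, and therefore $\sq L=L$.

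Let $L$ be of finite type. By Lemma \ref{lemhull}(2), $L=K\langle\hat u\rangle$ with $\hat u\in\Kf^{e}$ independent. Independence allows us to define the row vector
$$\nabla\Big(z^{-k}\Phi(z,\hat u^{(N)})\Big):=z^{-k-N}\partial_{X}\Phi(z,\hat u^{(N)})\in\Kf^{e}.$$
The map $\nabla$ obeys the chain rule, so the gradients of any generating family span $\Kf^{e}$. Hence $L$ has no generating family with fewer than $e$ elements, and \emph{any $e$ generators are independent}.

The matrix $J:=\nabla(\sq^{-1}\hat u)$ satisfies $\nabla(\sq^{-1}\hat y)=\sq^{-1}(\nabla\hat y)J$ for all $\hat y\in L$. Taking $\hat y=\sq\hat u$, we see that $J$ is invertible. Thus $\Kf^{e}$ is a module over $\Kf$ for which $\nabla$ commutes with $\sq$, and up to isomorphism it does not depend on $\hat u$. We call its slopes $\mu_{1}\le\dots\le\mu_{e}$, repeated according to multiplicity, the \emph{slopes of $L$}. For the field generated by a solution $\hat y$ of $G=0$, the vector $\nabla\hat y$ generates this module and satisfies the equation linearized along $\hat y$. If the latter is nonzero, the slopes of $L$ are thus among its slopes.

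\begin{theo}\label{theostr}
The slopes of a field of finite type $L$ are positive. There is an independent family $\hat f\in(z\C[[z]])^{e}$ such that $L=K\langle\hat f\rangle$ and such that, for every rational $\mu\ge0$, the monomials
$$\hat f_{1}^{\alpha_{1}}\cdots\hat f_{e}^{\alpha_{e}},\qquad\alpha_{1}\mu_{1}+\dots+\alpha_{e}\mu_{e}\le\mu,$$
form a $K$-basis of $L\cap\HH_{\le\mu}$. In particular $L\cap\HH=K[\hat f_{1},\dots,\hat f_{e}]$.
\end{theo}

The proof needs three lemmas. Choose $d$ such that the $\nu_{i}:=d\mu_{i}$ are integers, and put $D:=\mathrm{Diag}(z^{\nu_{i}})$. By (S2) and (S3), $\sip^{-1}$ has the matrix $DC$ in some basis of $\Kf^{e}$, where $C$ is constant, invertible and commutes with $D$.

\begin{lem}\label{lemprep}
Let $M\in\N^{*}$ and finitely many elements of $L$ be given. For all large $N$, there are independent generators $\hat v\in(z\C[[z]])^{e}$ of $L$ and a convergent $R$ such that the given elements belong to $\C\{z,\hat v\}[1/z]$ and
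\begin{equation}\label{eqprep}
\sip^{-1}\hat v=p^{N}DC\hat v+z^{M}R(z,\hat v).
\end{equation}
\end{lem}

\begin{proof}
Replace $\hat u$ by $P\hat u$, where $P\in\mathrm{GL}_{e}(K)$ is a high truncation of the formal change of basis. Then $\nabla(\sip^{-1}\hat u)=DC+O(z^{M})$. Take $n$ so large that the given elements belong to $\C\{z,\hat u^{(n)}\}[1/z]$ and that $\sip^{-1}\hat u=z^{-k}\Phi(z,\hat u^{(n)})$.

Put $\hat v:=z^{-N}(\hat u-\hat u_{\le2N})$. Then $\hat v=O(z^{N})$ and $\hat u^{(n)}=a+z^{N-n}\hat v$, where $a$ is polynomial and $a=\hat u^{(n)}+O(z^{2N-n})$. By \eqref{eqtay},
$$\sip^{-1}\hat v=b(z)+p^{N}z^{-k-n}\partial_{X}\Phi(z,a)\,\hat v+z^{N-k-2n}R_{1}(z,\hat v),\qquad b\in K^{e}.$$
For large $N$, the coefficient of $\hat v$ is $p^{N}DC+O(z^{M})$. All the terms other than $b$ are $O(z^{M})$, so $b$ is too.
\end{proof}

\begin{lem}\label{lempos}
All the $\nu_{i}$ are positive.
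\end{lem}

\begin{proof}
Take $M=1$. Split $\hat v=(\hat U,\hat W)$, where $\hat U$ gathers the coordinates with $\nu_{i}\le0$. Then \eqref{eqprep} reads
$$\hat U=A(z)\big(\sip^{-1}\hat U-zR_{-}(z,\hat U,\hat W)\big),\qquad\sip^{-1}\hat W=zG_{+}(z,\hat U,\hat W).$$
Here $R_{-},G_{+}$ are convergent, and $A$ is the polynomial matrix $p^{-N}(DC)^{-1}$ restricted to the first block. We take $N$ so large that $\|A(0)\|<1/4$.

Fix $\rho>0$ such that $R_{-},G_{+}$ are analytic near the closed polydisc of radius $2\rho$. Consider the analytic maps $\psi(z,W)$ on $\{|z|<r,\ \|W\|<\rho\}$ with $\psi(0,0)=0$ and $\sup\|\psi\|\le\rho$, and put
$$\mathcal F(\psi):=A(z)\Big(\psi\big(z/p,\,zG_{+}(z,\psi,W)\big)-zR_{-}(z,\psi,W)\Big).$$
For small $r$ we have $\|A\|\le1/4$ and $\|zG_{+}\|\le\rho/2$. On $\|W\|\le\rho/2$, Cauchy's inequalities bound $\partial_{W}\psi$ independently of $\psi$ and $r$. So $\mathcal F$ preserves this complete metric space and has Lipschitz constant $1/4+O(r)$.

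Let $\psi$ be its fixed point, and put $\hat\e:=\hat U-\psi(z,\hat W)\in(z\C[[z]])^{\dim U}$. Subtracting the equations for $\hat U$ and $\psi$ gives $\hat\e=A\sip^{-1}\hat\e+zE\hat\e$, with $E$ a matrix over $\C[[z]]$. A lowest nonzero coefficient $\e_{k}$ of $\hat\e$ would satisfy $\e_{k}=p^{-k}A(0)\e_{k}$, which is impossible. Hence $\hat U=\psi(z,\hat W)$. Since $\hat v$ is independent, $\hat U$ must be empty.
\end{proof}

Define the \emph{weight} of $X^{\alpha}$ as $\langle\alpha\rangle:=\sum\alpha_{i}\nu_{i}$. By independence, we may identify $\OO:=\C\{z,X\}$ with the subring $\C\{z,\hat v\}$ of $L$. By \eqref{eqprep} and Lemma \ref{lempos}, $\sip^{-1}$ preserves $\OO$.

\begin{lem}\label{lemhol}
Let $s\in\N$, and take $\hat v$ as in Lemma \ref{lemprep} with $M>\max(s,\nu_{e})$. Let $\mathbf m$ be the column of the monomials of weight $\le s$, and let $\QQ\subset\OO$ be the ideal generated by the other monomials. There is a column $\psi$, with entries in $z\QQ$, such that the entries of $\mathbf m+\psi$ form a basis of a $p$-module $V_{s}$ with slopes $\le s$. Every $p$-module $W\subset\OO[1/z]$ with slopes $\le s$ is contained in $V_{s}$.
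\end{lem}

\begin{proof}
By \eqref{eqprep}, $\sip^{-1}X_{i}=z^{\nu_{i}}G_{i}$ with $G_{i}\in\OO$. Hence
\begin{equation}\label{eqQ}
\sip^{-1}\QQ\subset z^{s+1}\OO,\qquad\sip^{-1}\mathbf m=\Delta\mathbf m+z^{s+1}\varrho .
\end{equation}
Here $\varrho$ has entries in $\OO$, and $\Delta$ is block diagonal, with blocks of the form $z^{j}$ times a constant invertible matrix, $0\le j\le s$. So $Z:=z^{s}\Delta^{-1}$ is a polynomial matrix.

We use the algebra norms $\|\sum g_{j\alpha}z^{j}X^{\alpha}\|_{r}:=\sum|g_{j\alpha}|r^{j}\rho^{|\alpha|}$. Fix $\rho$ and $r_{0}$ such that $\varrho$ and the $G_{i}$ have finite norm for $r=r_{0}$. Choose $\Gamma\ge1$ with $\|G_{i}\|_{r_{0}}\le\Gamma\rho$ for all $i$. Let $r\le\min(r_{0},1/\Gamma)$ and $\langle\alpha\rangle>s$. Since $|\alpha|\le\langle\alpha\rangle$,
$$\big\|z^{-s-1}\sip^{-1}(z^{j}X^{\alpha})\big\|_{r}\le r^{j}\,r^{\langle\alpha\rangle-s-1}(\Gamma\rho)^{|\alpha|}\le\Gamma^{s+1}\|z^{j}X^{\alpha}\|_{r}.$$
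So $z^{-s-1}\sip^{-1}$ is bounded on $\QQ$, uniformly in $r$. For $\psi$ with entries in $\QQ$, write
$$\varrho+z^{-s-1}\sip^{-1}\psi=E(\psi)\mathbf m+H(\psi),$$
with $E(\psi)$ a matrix over $\C\{z\}$ and $H(\psi)$ a column over $\QQ$. The maps $E$ and $H$ are affine, with bounds independent of $r$. For small $r$, the map
$$\psi\longmapsto\big(I+zZE(\psi)\big)^{-1}zZH(\psi)$$
is therefore a contraction of the closed unit ball. Its fixed point $\psi$ has entries in $z\QQ$. The matrix $A:=\Delta(I+zZE(\psi))=\Delta+z^{s+1}E(\psi)$ satisfies $A\psi=z^{s+1}H(\psi)$, so
$$\sip^{-1}(\mathbf m+\psi)=A\mathbf m+z^{s+1}H(\psi)=A(\mathbf m+\psi).$$
As $z^{s}A^{-1}$ is analytic, (S4) shows that the slopes of $V_{s}$ are $\le s$.

Now $\OO$ is the direct sum of $\QQ$ and of the $\C\{z\}$-span of the entries of $\mathbf m+\psi$. We identify $\OO[1/z]/V_{s}$ with $\QQ[1/z]$. By \eqref{eqQ}, the action of $\sip^{-1}$ on this quotient maps $\QQ$ into $z^{s+1}\QQ$. Let $\overline W$ be the image of $W$. The coefficients of finitely many monomials $X^{\alpha}$ embed $\overline W$ in a power of $K$, so $\overline W\cap\QQ$ is a lattice in $\overline W$. By (S4), the slopes of $\overline W$ are $\ge s+1$. They are also $\le s$, so $\overline W=0$.
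\end{proof}

\begin{proof}[Proof of Theorem \ref{theostr}]
Positivity is Lemma \ref{lempos}. Fix $\hat v$ with $M=\nu_{e}+1$. Lemma \ref{lemhol} with $s=\nu_{i}$ gives an element $\hat f_{i}=\hat v_{i}+z\psi_{i}(z,\hat v)$ of $\HH_{\le\mu_{i}}$. By the inverse function theorem, $\hat f$ generates $L$, so it is independent. The monomials in the statement are thus linearly independent elements of $L\cap\HH_{\le\mu}$.

To see that they span, choose $d$ again so that $s:=d\mu$ is also an integer. Finitely many elements of $L\cap\HH_{\le\mu}$ generate a $p$-module $W\subset L$ with slopes $\le s$. By Lemma \ref{lemprep}, we can choose $\hat v$ with $W\subset\OO[1/z]$. By Lemma \ref{lemhol}, $\dim W$ is at most the number of monomials of weight $\le s$, which is the number of monomials in the statement.
\end{proof}

\subsection{Main result.}\label{sec22}

Put $\delta(z):=\inf_{n\in\Z}|1+z/(\la q^{n})|$. This function is $\sq$-invariant, at most $1$, and vanishes on $\C^{*}$ exactly along $-\la q^{\Z}$. Let
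$$\Omega_{c,R}:=\Big\{0<|z|<R\ \Big|\ \delta(z)>\exp\big(-c\log^{2}|z|\big)\Big\}.$$
Let $\mathcal G_{\la}$ be the ring of functions analytic on some $\Omega_{c,R}$, two of them being identified if they agree on a smaller set of this form. It contains $\MM_{\la}$ and is stable under $\sq^{\pm1}$.

\begin{defi}
Let $y\in\mathcal G_{\la}$ and $\hat y=\sum a_{n}z^{n}\in\Kf$. We write $y\sim_{\mu}^{[\la]}\hat y$ if, for every $\e>0$, there are $C,R>0$ such that for all $j\in\N$,
$$\Big|y(z)-\sum_{n<j}a_{n}z^{n}\Big|\le C^{j+1}|q|^{j^{2}/(2\mu)}|z|^{j}\qquad\text{when }0<|z|<R\text{ and }\delta(z)>\e.$$
\end{defi}

\begin{theo}\label{theomain}
Let $L\neq K$ be a field of finite type, with smallest slope $\mu_{1}$. There is a finite set $\Sigma\subset\C^{*}/q^{\Z}$ and, for $\la\notin\Sigma$, a morphism of $K$-algebras $\Sum:L\to\mathcal G_{\la}$ with the following properties.
\begin{enumerate}
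\item It commutes with $\sq$. If $\hat y_{1},\dots,\hat y_{n}\in L\cap z\C[[z]]$, their sums tend to $0$ at the origin, and for every convergent $\Psi$,
$$\Sum\big(\Psi(z,\hat y_{1},\dots,\hat y_{n})\big)=\Psi\big(z,\Sum(\hat y_{1}),\dots,\Sum(\hat y_{n})\big).$$
\item For all $\hat y\in L$ we have $\Sum(\hat y)\sim_{\mu_{1}}^{[\la]}\hat y$.
\item For $\hat h\in L\cap\HH$ and almost all $\la$, $\Sum(\hat h)$ is the sum of Theorem \ref{theolin}. If $L\subset L'$, the two summations agree on $L$ for almost all $\la$.
\end{enumerate}
\end{theo}

By (1), $\Sum(\hat y)$ satisfies every analytic $q$-difference equation that $\hat y$ satisfies.

\begin{rem}
The relation $\sim_{\mu}^{[\la]}$ implies $|a_{j}|\le C^{j+1}|q|^{j^{2}/(2\mu)}$. The square of the $q$-Euler series has slopes $1$ and $2$, and for $q>1$ its coefficients violate this bound for every $\mu>1$. So the smallest slope is the right index in (2). It should also replace the largest slope in \cite[Proposition 1.14]{D}.
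\end{rem}

We first prove the estimates.

\begin{propo}\label{propoasy}
Let $V$ be a module with $K\subset V\subset\Kf$, whose positive slopes are $\ge\mu>0$. Let $S:V\to\MM_{\la}$ be a morphism with $S(1)=1$, and let $\hat g$ be a vector with entries in $V\cap z\C[[z]]$. Then $S(\hat g)$ tends to $0$ at the origin in some $\Omega_{c,R}$. For every convergent $\Phi$, we have $\Phi(z,S(\hat g))\sim_{\mu}^{[\la]}\Phi(z,\hat g)$.
\end{propo}

\begin{proof}
Choose $d$ so that Lemma \ref{lembasis}(2) applies with $\nu:=d\mu$. Replacing $\hat w$ by a tail, we can write $\hat g=a_{0}+a_{1}\hat w$ with $a_{0},a_{1}$ analytic and $a_{0}(0)=0$. So we may assume that $\hat g=\hat w$. The vector $w:=S(\hat w)$ satisfies \eqref{eqw}, and its poles have order at most some $k\geq1$.

Take $R$ so small that all the data are defined for $|z|\le R$ and that $\|z^{\nu}B(z)\|\le\frac12|z/R|^{\nu}$ there. Let $r_{n}:=R|p|^{-n}$ and $D_{n}:=\{|z|\le r_{n}\}$. The letter $C$ denotes various constants. We have $\|w\|\le C\delta^{-k}$ on the annulus $r_{1}\le|z|\le r_{0}$, and then on $D_{0}\setminus\{0\}$ by \eqref{eqw}. Define analytic functions $w_{n}$ on $D_{n}$ by
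$$w_{0}:=0,\qquad w_{n+1}(z/p):=z^{\nu}B(z)w_{n}(z)+b(z).$$
Then $w_{n}\to\hat w$ in the $z$-adic topology, and $\sup_{D_{n}}\|w_{n}\|\to0$ because $b(0)=0$. With $\eta_{n}:=|p|^{-\nu n(n-1)/2}$, iteration gives
$$\|w-w_{n}\|\le C\eta_{n}\delta^{-k}\ \text{ on }D_{n}\setminus\{0\},\qquad\|w_{n+1}-w_{n}\|\le C\eta_{n}\ \text{ on }D_{n+1}.$$
The first inequality, used on $D_{n}\setminus D_{n+1}$, shows that $w\to0$ in $\Omega_{c,R}$ whenever $2kc\log|q|<\mu$.

Fix $\e>0$. Put $y:=\Phi(z,w)$, $\hat y:=\Phi(z,\hat w)$ and $y_{n}:=\Phi(z,w_{n})$. For $n$ at least some $n_{0}$, we have $|y-y_{n}|\le C\eta_{n}$ on $D_{n}\cap\{\delta>\e\}$, and $u_{n}:=y_{n+1}-y_{n}$ is bounded by $C\eta_{n}$ on $D_{n+1}$. Moreover $\hat y=y_{n_{0}}+\sum_{n\ge n_{0}}u_{n}$ as formal series.

Let $z\in D_{m}\setminus D_{m+1}$, with $m\ge n_{0}+2$ and $\delta(z)>\e$. The difference $y-\hat y_{\le j-1}$ is made of three parts:
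\begin{itemize}
\item the term $y-y_{m-1}$, which is at most $C\eta_{m-1}(|pz|/r_{m})^{j}$;
\item the Taylor remainders of order $j$ of $y_{n_{0}}$ and of the $u_{n}$ with $n\le m-2$, which are at most $C(|z|/r_{n_{0}})^{j}$ and $C\eta_{n}(|z|/r_{n+1})^{j}$;
\item the opposites of the Taylor polynomials of degree $j-1$ of the $u_{n}$ with $n\ge m-1$, which are at most $Cj\eta_{n}(|pz|/r_{n+1})^{j}$.
\end{itemize}
These bounds follow from Cauchy's inequalities and from $|pz|\ge r_{m}$. Their total is at most
$$C^{j+1}|z|^{j}\sum_{n\ge0}|p|^{nj-\nu n(n-1)/2}.$$
The last sum is at most $C^{j+1}|p|^{j^{2}/(2\nu)}=C^{j+1}|q|^{j^{2}/(2\mu)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theomain}]
Take $\hat f$ as in Theorem \ref{theostr}. The module $V:=L\cap\HH_{\le\mu_{e}}$ contains the $\hat f_{i}$, has a basis of monomials $\hat f^{\alpha}$, and its positive slopes are $\ge\mu_{1}$. Let $S:V\to\MM_{\la}$ be the morphism of Theorem \ref{theolin}. Choose a finite set $\Sigma$ outside which $S$ is defined and $S(\hat f^{\alpha})=S(\hat f)^{\alpha}$ for these monomials. By Proposition \ref{propoasy}, we may put
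$$\Sum\Big(z^{-k}\Phi\big(z,\hat f^{(N)}\big)\Big):=z^{-k}\Phi\big(z,S(\hat f^{(N)})\big)\in\mathcal G_{\la}.$$
Increasing $N$ performs the same substitution on both sides, and for fixed $N$ the germ $z^{-k}\Phi$ is unique by independence. So we get a well-defined morphism of $K$-algebras, which agrees with $S$ on $V$.

It commutes with substitutions by Lemma \ref{lemhull}(1). It commutes with $\sq$ on $V$, hence on the tails of $\hat f$, hence on $L$ by substitution. This proves (1), and Proposition \ref{propoasy} gives (2).

An element of $L\cap\HH$ is a polynomial in $\hat f$, so the first assertion of (3) follows from the product formula of Theorem \ref{theolin}. Apply it in $L'$ to the $\hat f_{i}$. For almost all $\la$, the two summations then agree on $\hat f$, and therefore on $L$ by substitution.
\end{proof}

\section{Applications}\label{sec3}

In $\S\ref{sec31}$ we continue the sums to $\C^{*}$ and show that their singularities cannot be avoided. In $\S\ref{sec32}$ we adapt the uniqueness argument of Proposition \ref{propoiter} to the summation of \cite{MZ}.

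\subsection{Singularities of the sums.}\label{sec31}

\begin{coro}\label{coromero}
Let $\hat y\in\C[[z]]$ satisfy $\sq^{m}y=(P/Q)(z,y,\dots,\sq^{m-1}y)$, where $P,Q$ are polynomials and $Q$ does not vanish along $\hat y$. For almost all $\la$, $\Sum(\hat y)$ extends to a solution that is meromorphic on $\C^{*}\setminus(-\la q^{\Z})$.
\end{coro}

\begin{proof}
For small $\e$, the sets $U_{R}:=\{0<|z|<R,\ \delta(z)>\e\}$ are connected, and $y:=\Sum(\hat y)$ is analytic on $U_{R}$ for small $R$. The function $Q(z,y,\dots,\sq^{m-1}y)$ is not identically zero, since its asymptotic expansion is not. So the equation continues $y$ meromorphically from $U_{R}$ to $U_{|q|R}$. We iterate, and then let $\e$ tend to $0$.
\end{proof}

\begin{ex}
The equation $z\,\sq(y)\,y^{2}\,\sq^{-1}(y)=y-1$ is the form of the first $q$-Painlev\'e equation studied in \cite{JO}. Its linearization along $\hat y=1+z+\cdots$ has the slopes $-1$ and $1$, each of multiplicity one. By Theorem \ref{theostr}, $\hat y=\Phi(z,\hat f)$, where $\hat f$ solves a first order linear equation. For almost all $\la$, the function $\Phi(z,\mathcal L^{[\la]}\circ\Bo\hat f)$, with $d=1$, extends to a solution that is meromorphic on $\C^{*}\setminus(-\la q^{\Z})$.
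\end{ex}

\begin{ex}\label{exsing}
The spiral cannot be put back in Corollary \ref{coromero}. For $q>1$, the solution $\hat y=\sum_{n\ge1}a_{n}z^{n}$ of \eqref{eqex} has positive coefficients with $a_{n}\ge q^{n-1}a_{n-1}$, so it diverges. Let $y$ be a solution that is meromorphic on a punctured disc. A pole of order $k$ at $z_{0}$ forces a pole of order $k/2$ at $z_{0}/q$, so $y$ has no poles. If $y\sim_{\mu}^{[\la]}\hat y$, then $y$ is bounded on a sequence of circles shrinking to $0$. It is then analytic at $0$ with Taylor series $\hat y$, a contradiction.
\end{ex}

We now turn to the order of the poles in the linear case.

\begin{propo}
Let $\mu=n/d>0$ and $\la\in\C^{*}$. There is a polynomial $b$ of degree $<n$ such that every solution in $\MM_{\la}$ of $y=z^{n}\sq^{d}y+b$ has poles of order at least $\lceil\mu\rceil$.
\end{propo}

\begin{proof}
Put $k:=\lceil\mu\rceil-1$, so that $dk<n$. Consider the space of pairs $(b,y)$ with $\deg b<n$ and $y$ a solution with poles of order $\le k$. The equation continues $y$ to $\C^{*}$, and the polar parts at $-\la q^{j}$, $0\le j<d$, define a linear map from this space to $\C^{dk}$.

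If these polar parts vanish, then $y$ is analytic on $\C^{*}$. Its Laurent coefficients satisfy $y_{j}=q^{d(j-n)}y_{j-n}$ for $j\notin[0,n)$, and convergence at both ends forces $y=0$, hence $b=0$. So the space has dimension less than $n$, and some $b$ does not occur.
\end{proof}

The formal solution $\hat h$ of this equation has the single slope $\mu$. So the bound of Proposition \ref{propoadd} is optimal. The slopes of $\hat h^{r}$ are among $\mu,2\mu,\dots,r\mu$, and every multiplicative summation with values in $\MM_{\la}$ gives it poles of order at least $r\lceil\mu\rceil$. So the bound of Theorem \ref{theolin} is optimal for slopes of this form. Taking $\mu=1/r$, we see that no bound in terms of the largest slope alone is compatible with products. We do not claim optimality for every set of slopes.

\subsection{The conjecture of Dreyfus and Zhang.}\label{sec32}

Here $q>1$ and $\tau:=\log q$. We recall the summation of \cite{MZ}, in the variables $x=\log z$ and $\xi=\log\zeta$. For $\kappa>0$ and $\vartheta\in\mathbb R$, put
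$$\mathcal L_{\kappa}^{\vartheta}\phi(x):=\sqrt{\frac{\kappa}{2\pi\tau}}\int_{\Im\xi=\vartheta}\phi(\xi)\exp\Big(-\frac{\kappa(x'-\xi)^{2}}{2\tau}\Big)d\xi,\qquad x':=x-\frac{\tau}{2\kappa}.$$
We say that $\phi$ is \emph{$\kappa$-admissible} if it continues analytically to a horizontal strip around $\Im\xi=\vartheta$, on which it is bounded as $\Re\xi\to-\infty$ and is $O(\exp(\kappa(\Re\xi)^{2}/2\tau+C\Re\xi))$ as $\Re\xi\to+\infty$. Then $\mathcal L_{\kappa}^{\vartheta}\phi$ is analytic on a left half-plane and bounded on its horizontal strips as $\Re x\to-\infty$.

Given levels $\mu_{1}<\dots<\mu_{r}$, put $\kappa_{i}^{-1}:=\mu_{i}^{-1}-\mu_{i+1}^{-1}$ and $\kappa_{r}:=\mu_{r}$. A series $\sum a_{n}z^{n}$ is \emph{summable in the direction $\vartheta$} if $\phi_{0}:=\sum a_{n}q^{-n(n-1)/2\mu_{1}}\zeta^{n}$ converges and each $\phi_{i-1}$ is $\kappa_{i}$-admissible, where $\phi_{i}:=\mathcal L_{\kappa_{i}}^{\vartheta}\phi_{i-1}$. Its sum $\mathcal S^{\vartheta}$ is then $\phi_{r}$.

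We use two results of \cite[$\S2.4$ and Th\'eor\`eme 3.3.5]{MZ}, see also \cite{DZ}. First, the sum is unchanged when levels are added, fixes convergent series, is $\C\{z\}$-linear and commutes with $\sq$. Second, every power series in $\HH$ is summable, with its slopes as levels, in all directions outside a discrete set.

\begin{theo}
Let $\hat f,\hat g\in\HH\cap\C[[z]]$ be summable in the direction $\vartheta$. Then so is $\hat f\hat g$, and $\mathcal S^{\vartheta}(\hat f\hat g)=\mathcal S^{\vartheta}(\hat f)\,\mathcal S^{\vartheta}(\hat g)$.
\end{theo}

\begin{proof}
\emph{Step 1: directions outside a discrete set.} Let $V$ and $V'$ be the modules generated by $1,\hat f$ and by $1,\hat g$. Let $\mathcal F_{\mu}$ be the $K$-vector space of germs of analytic functions on left half-planes that are $O(\exp(\mu(\Im x-\vartheta)^{2}/2\tau))$ on each closed vertical strip. We have $\mathcal F_{\mu}\mathcal F_{\mu'}\subset\mathcal F_{\mu+\mu'}$. Taking the modulus of the kernel shows that $\mathcal L_{\kappa}^{\vartheta}\phi\in\mathcal F_{\kappa}$. So the sum of a series with largest slope $\mu$ lies in $\mathcal F_{\mu}$.

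For $\vartheta$ outside a discrete set, $\mathcal S^{\vartheta}$ is a morphism on $V$, $V'$ and $VV'$, and it sends their parts of slope $\le\mu$ into $\mathcal F_{\mu}$. The morphism
$$\Delta:\hat u\otimes\hat v\longmapsto\mathcal S^{\vartheta}(\hat u\hat v)-\mathcal S^{\vartheta}(\hat u)\mathcal S^{\vartheta}(\hat v)$$
therefore sends $(V\otimes V')_{\le\mu}$ into $\mathcal F_{\mu}$, and it vanishes on $(V\otimes V')_{\le0}$.

Suppose that $\Delta\ne0$, and take the least $\mu>0$ for which it is nonzero on $(V\otimes V')_{\le\mu}$. Choose $d$ with $d\mu\in\N$, and apply (S3) to $\gr_{\mu}(V\otimes V')$. We get an eigenvalue $c$ of $C$ and a nonzero $X\in\mathcal F_{\mu}$ with $X(x-d\tau)=c\exp(d\mu x)X(x)$. The function
$$Y(x):=\exp\big(\mu(x-\mathrm{i}\vartheta)^{2}/2\tau\big)X(x)$$
is bounded on vertical strips. It satisfies $Y(x-d\tau)=c'Y(x)$, with $\arg c'=\arg c+d\mu\vartheta$. So $Y$ has a Fourier expansion in the exponentials $\exp(ax)$ with $\exp(-ad\tau)=c'$. Each term is an average of $Y$ over horizontal segments, so it is bounded on vertical lines. A nonzero term must then have $a$ real, which gives $c'>0$. This happens only for a discrete set of $\vartheta$, and outside this set $\Delta=0$.

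\emph{Step 2: the given direction.} By Cauchy's theorem, the sums of $\hat f$ and $\hat g$ do not change when $\vartheta$ moves slightly. By Step 1, for a suitable small $\e>0$, the series $\hat f\hat g$ has the same sum $\mathcal S^{\vartheta}(\hat f)\mathcal S^{\vartheta}(\hat g)$ in the two directions $\vartheta\pm\e$. Let $\phi_{i}^{\pm}$ be the corresponding functions.

Assume that $\phi_{i}^{+}=\phi_{i}^{-}$ on a left half-plane, as is the case for $i=r$, and put $\kappa:=\kappa_{i}$. Up to a constant factor,
$$\Psi(x'):=\exp\Big(\frac{\kappa x'^{2}}{2\tau}\Big)\phi_{i}^{\pm}(x)\quad\text{equals}\quad\int_{\Im\xi=\eta}\phi_{i-1}^{\pm}(\xi)\exp\Big(-\frac{\kappa\xi^{2}}{2\tau}\Big)\exp\Big(\frac{\kappa x'\xi}{\tau}\Big)d\xi$$
for every $\eta$ close to $\vartheta\pm\e$. On a line $\Re x'=-R$, with $R$ large, we thus have $\Psi=O(\exp(-\kappa\eta\Im x'/\tau))$ for all these $\eta$. So the integral
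$$\psi(\xi):=\int_{\Re x'=-R}\Psi(x')\exp(-\kappa x'\xi/\tau)\,dx'$$
is analytic on a neighborhood of the strip $|\Im\xi-\vartheta|\le\e$, and is $O(\exp(\kappa R\,\Re\xi/\tau))$ on this strip.

By Fourier inversion, one constant multiple of $\exp(\kappa\xi^{2}/2\tau)\psi(\xi)$ equals $\phi_{i-1}^{+}$ on the upper boundary line and $\phi_{i-1}^{-}$ on the lower one. Hence $\phi_{i-1}^{+}=\phi_{i-1}^{-}$ on a left half-plane, and this function is $\kappa$-admissible in the direction $\vartheta$. By Cauchy's theorem, its transform by $\mathcal L_{\kappa}^{\vartheta}$ is $\phi_{i}^{\pm}$. Descending induction on $i$ completes the proof.
\end{proof}

\end{document}
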